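\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Step}[2]{\par\smallskip\noindent\underline{Step #1}. (#2)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}^2}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^2}
\newcommand{\FCC}{\mathcal{L}_{\mathrm{FCC}}}
\newcommand{\Wtw}{W^{\mathrm{tw}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

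\begin{document}

\title{Wulff crystals of multiply twinned sticky spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider clusters of $N$ sticky hard spheres obtained from the $\mathrm{FCC}$ lattice by repeated twinning. The grains form an arbitrary tree. Their number and sizes are free, and the twin planes, which carry no energy, need not be parallel. We prove that the largest number of contacts in such a cluster is $6N-6\sqrt[3]{2}\,N^{2/3}+O(N^{1/3})$, so that no pattern of this kind improves on a single $\mathrm{FCC}$ crystal at surface order. We also show that asymptotically optimal clusters have exactly two limit shapes, the truncated octahedron and its central twin. The proof rests on a sharp Wulff inequality for twinned bodies and on an interpolation that does not increase the energy.
\end{abstract}

\keywords{Wulff shape, isoperimetric inequality, crystallization, twinning, contact number}
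\maketitle

\section{Introduction}

The crystallization problem asks which arrangements of many atoms have the least energy, and what these arrangements look like on a large scale. In the sticky model the atoms are hard spheres of unit diameter and the energy is minus the number of touching pairs. In the plane the answer is known: ground states lie on the triangular lattice \cite{Harborth,HeitmannRadin} and converge to a regular hexagon \cite{AFS}. In space a sphere touches at most twelve others \cite{SchVan}, and one studies the excess energy
\begin{align}\label{def:E}
E(X):=\sum_{x\in X}\big(12-\#\{y\in X\colon |x-y|=1\}\big)
\end{align}
of the set $X$ of centers. Its minimum over all packings of $N$ spheres is of order $N^{2/3}$, see \cite{BezdekReid}, but neither the constant nor the limit shape is known.

Cicalese, Kreutz and Leonardi \cite{CKL} solved the problem for configurations confined to the face-centered cubic ($\mathrm{FCC}$) or to the hexagonal close-packed ($\mathrm{HCP}$) lattice. They computed the two $\Gamma$-limits and proved that minimizers converge to the corresponding Wulff shapes. In the normalization \eqref{def:E}, the minimal energies are asymptotic to $3\sqrt[3]{128}\,N^{2/3}$ and $3\sqrt[3]{130}\,N^{2/3}$ respectively, so $\mathrm{FCC}$ wins by about half a percent. For the $\mathrm{FCC}$ asymptotics see also \cite{BarberErde,DelNinPetrache,Strachan}, and for an error term with a power saving see \cite{Mukherjee}. In these results the set of admissible positions is fixed in advance. Polycrystalline limits without a reference lattice have been derived in \cite{FKS,KreutzZiereis}, for energies under which every change of lattice orientation has a positive cost.

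Sticky spheres in space behave differently. An $\mathrm{FCC}$ crystal can be continued across a close-packed plane by its mirror image without losing a single contact. Repeating this \emph{twinning} along parallel planes gives the Barlow packings, of which $\mathrm{HCP}$ is one. But every grain has four families of close-packed planes, and twinning along different families produces infinitely many orientations, with no periodicity and no common stacking direction. Such clusters are serious competitors. A tetrahedral core twinned on all four faces occurs among the best known clusters for short-ranged potentials \cite{DoyeWales}. Decahedral and icosahedral multiple twins, which need elastic strain in order to close up, even have a smaller surface energy than the single crystal \cite{Marks83,Marks84}.

In this paper we minimize over all \emph{twinned clusters}. These are the packings made of $\mathrm{FCC}$ grains that are joined along twin planes in the pattern of a tree (Definition~\ref{def:cluster}). The class contains every finite subset of every Barlow packing. It also contains every finite set of interior vertices of a simply connected region tiled by regular tetrahedra and octahedra (Proposition~\ref{prop:tilings}). In Theorem~\ref{thm:main} we prove that
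\begin{align}\label{intro:bound}
E(X)\geq 3\sqrt[3]{128}\,N^{2/3}-CN^{1/3}
\end{align}
for every twinned cluster of $N$ atoms, with an absolute constant $C$. We also prove that clusters which attain the leading term converge either to the truncated octahedron or to the body made of one half of it and the mirror image of that half. Both limits occur. Thus the comparison of two lattices in \cite{CKL} extends to all these structures at once, and the crystal structure of minimizers becomes part of the conclusion. We do not prove \eqref{intro:bound} for arbitrary packings. Incoherent grain boundaries and cycles of grains are covered only through the error term in Corollary~\ref{cor:contacts}.

The main tool is a Wulff inequality for twinned bodies (Theorem~\ref{thm:continuum}). As in the modified Wulff construction of Marks \cite{Marks83}, which is related to that of Winterbottom \cite{Winterbottom}, we give opposite fictitious tensions to the two sides of each twin boundary and compare each grain with a truncated Wulff shape. Marks proposed his shapes as constrained local minima. We obtain a global inequality by choosing each tension from the volume of the branch behind the boundary, in the spirit of the cuts in the Hadwiger--Ohmann proof of the Brunn--Minkowski inequality \cite{HadwigerOhmann}. The limit shapes are identified by means of the quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{FMP}, which was applied to lattice problems in \cite{CicaleseLeonardi}. Since grains may be only two layers thick and there is no periodic structure to homogenize, we pass from atoms to sets cell by cell.

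Section~\ref{sec:setting} contains the definitions and the statements. In Section~\ref{sec:propositions} we treat tilings and construct optimal clusters. In Section~\ref{sec:discrete} we deduce Theorem~\ref{thm:main} from the continuum result, which is proved in Section~\ref{sec:bodies}.

\section{Setting and Notation}\label{sec:setting}

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $|A|$ for Lebesgue measure and $\cH$ for area. The reduced boundary of a set $A$ of finite perimeter is $\partial^*A$ and its outer normal is $\nu$, see \cite{AFP}. For a unit vector $n$, let $p_n$ be the orthogonal projection onto $n^\perp$, and let $R_n:=2n\otimes n-I$ be the rotation by $\pi$ about $n$. Edges of trees are taken with both orientations. The edge $e=(v,w)$ \emph{starts at} $v$, and $\bar e:=(w,v)$.

\subsection*{Definition of the energy}
A \emph{packing} is a finite set $X\subset\R^3$ whose points, the \emph{atoms}, have mutual distances at least $1$. Two atoms at distance $1$ are \emph{neighbors} and form a \emph{bond}. The energy \eqref{def:E} equals $12\,\#X$ minus twice the number of bonds, and each of its summands is nonnegative. Deleting an atom with $j$ neighbors changes $E$ by $2j-12\in[-12,12]$. By \cite{BezdekReid}, a packing of $N\geq2$ atoms has fewer than $6N-0.926N^{2/3}$ bonds. We only use the consequence
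\begin{align}\label{ineq:crude}
E(X)\geq(\#X)^{2/3}\qquad\text{for every packing }X\,.
\end{align}

\subsection*{The $\mathrm{FCC}$ lattice}
Let $\cN$ consist of the twelve vectors obtained from $(\pm1,\pm1,0)/\sqrt2$ by permuting coordinates. Set
\begin{align*}
\FCC:=\mathrm{span}_{\mathbb{Z}}\,\cN\,,\qquad \mathcal D:=\{(\pm1,\pm1,\pm1)/\sqrt3\}\,,\qquad n_0:=(1,1,1)/\sqrt3\,.
\end{align*}
An \emph{$\mathrm{FCC}$ lattice} is a set $z+Q\FCC$ with $z\in\R^3$ and $Q\in SO(3)$. It has density $\sqrt2$. Its \emph{close-packed planes} are the planes through lattice points with normal in $Q\mathcal D$. They cut space into \emph{cells}, which are regular tetrahedra and octahedra with unit edges, of volumes $\sqrt2/12$ and $\sqrt2/3$. An edge lies in two tetrahedra and two octahedra, and a vertex lies in eight tetrahedra and six octahedra. A close-packed plane through the edge or vertex leaves half of the cells of each type on either side.

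\subsection*{Twinned clusters}
\begin{definition}\label{def:cluster}
A packing $X$ is a \emph{twinned cluster} if there are a finite tree $\cT$, $\mathrm{FCC}$ lattices $\cL_v$ and \emph{grains} $X_v\subset X\cap\cL_v$, $v\in\cT$, with the following properties. For $e=(v,w)$ we write $Y_e:=X_v\cap X_w$.
\begin{itemize}
\item[(T1)] Every atom and every bond lies in a grain, and the grains containing a given atom form a subtree.
\item[(T2)] For $e=(v,w)$, the lattice $\cL_w$ is the mirror image of $\cL_v$ in a close-packed plane $\Pi_e=\Pi_{\bar e}$ that contains $Y_e$.
\item[(T3)] The planes $\Pi_e$ have unit normals $n_e=-n_{\bar e}$ such that $\langle x-y,n_e\rangle<0$ whenever $e$ starts at $v$ and $x\in X_v\setminus Y_e$ is a neighbor of $y\in Y_e$.
\item[(T4)] If $e\neq f$ start at the same vertex and $n_e=\pm n_f$, then $Y_e\cap Y_f=\emptyset$.
\end{itemize}
\end{definition}

Condition (T3) says that $Y_e$ is an exposed terrace of $X_v$, on which $X_w$ has grown in mirror position. Every subset of a twinned cluster is a twinned cluster, as one sees by intersecting the grains with it.

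For a finite subset of a Barlow packing, $\cT$ is a path and the grains are cut from the maximal $\mathrm{FCC}$ slabs. An example with non-parallel planes is a large lattice tetrahedron together with its mirror images in its four faces. The tetrahedral cluster of \cite{DoyeWales} is a subset of such a configuration. The next result gives a sufficient condition that does not mention grains.

\begin{proposition}\label{prop:tilings}
Consider a family of regular tetrahedra and octahedra with unit edges, any two of which are disjoint or meet in a common vertex, edge or face. Assume that the interior $\Omega$ of their union is connected and simply connected. Then every finite set of vertices lying in $\Omega$ is a twinned cluster.
\end{proposition}

\subsection*{The Wulff crystal and its twin}
The surface energy density of $\FCC$ found in \cite{CKL} is
\begin{align}\label{def:phi}
\varphi(\nu):=\frac1{\sqrt2}\sum_{b\in\cN}|\langle b,\nu\rangle|=2\sum_{i<j}\max\{|\nu_i|,|\nu_j|\}\geq|\nu|\,.
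\end{align}
It is the support function of the truncated octahedron
\begin{align*}
W:=\{\zeta\in\R^3\colon\|\zeta\|_\infty\leq4,\ \|\zeta\|_1\leq6\}\,,\qquad|W|=256\,.
\end{align*}
The central twin of $W$ is
\begin{align*}
\Wtw:=\big(W\cap\{\langle\zeta,n_0\rangle\geq0\}\big)\cup\big(R_{n_0}W\cap\{\langle\zeta,n_0\rangle\leq0\}\big)\,.
\end{align*}
For $U\in\{W,\Wtw\}$ we describe the lattice orientation as follows. We set $\cN_U(x):=R_{n_0}\cN$ if $U=\Wtw$ and $\langle x,n_0\rangle<0$, and $\cN_U(x):=\cN$ in all other cases. Let $\mu_U$ be the uniform probability measure on $U$. Finally, for a packing $X$ with $N$ atoms, put
\begin{align*}
\gamma:=3\sqrt[3]{128}=12\sqrt[3]2\,,\qquad r_N:=\Big(\frac N{256\sqrt2}\Big)^{1/3},\qquad\mu(X):=\frac1N\sum_{x\in X}\delta_{x/r_N}\,.
\end{align*}
Note that $768\,r_N^2=\gamma N^{2/3}$. Our main result is proved in Section~\ref{sec:discrete}.

\begin{theorem}\label{thm:main}
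The following statements hold.
\begin{itemize}
\item[i)] (Lower bound) Every twinned cluster $X$ with $N$ atoms satisfies
\begin{align*}
E(X)\geq\gamma N^{2/3}-CN^{1/3}\,.
\end{align*}
\item[ii)] (Limit shapes) Let $X_N$ be twinned clusters with $N\to\infty$ atoms and $E(X_N)=(\gamma+o(1))N^{2/3}$. Then, up to a subsequence and rigid motions, there is $U\in\{W,\Wtw\}$ such that $\mu(X_N)\overset*\rightharpoonup\mu_U$. Moreover, for all but $o(N)$ atoms $x\in X_N$, the set of neighbors of $x$ is exactly $x+\cN_U(x)$.
\end{itemize}
\end{theorem}

The constant $\gamma$ is optimal, and neither shape can be omitted.

\begin{proposition}\label{prop:upper}
For each $U\in\{W,\Wtw\}$ there are twinned clusters $X_N$, $N\in\mathbb N$, with $\#X_N=N$, $E(X_N)\leq\gamma N^{2/3}+CN^{1/3}$ and $\mu(X_N)\overset*\rightharpoonup\mu_U$. For $U=W$ one can take $X_N\subset\FCC$.
\end{proposition}

Since deleting an atom changes $E$ by at most $12$ and $N^{2/3}$ by at most $1$, we immediately obtain the following.

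\begin{corollary}\label{cor:contacts}
The largest number of bonds in a twinned cluster of $N$ atoms is $6N-6\sqrt[3]2\,N^{2/3}+O(N^{1/3})$. If an arbitrary packing $X$ of $N$ atoms becomes a twinned cluster after the deletion of $d$ atoms, then $E(X)\geq\gamma N^{2/3}-CN^{1/3}-28d$.
\end{corollary}

\subsection*{The continuum energy}
\begin{definition}\label{def:body}
A \emph{twinned body} $\cA$ consists of a finite tree $\cT$ with the following data. Each vertex $v$ carries a rotation $Q_v$ and a bounded set $A_v$ of finite perimeter. Each edge $e=(v,w)$ carries a vector $n_e=-n_{\bar e}\in Q_v\mathcal D$ and a Borel subset $F_e=F_{\bar e}$ of a plane orthogonal to $n_e$. We require that $Q_w=R_{n_e}Q_v$ and that, up to $\cH$-null sets,
\begin{itemize}
\item[(B1)] $F_e\subset\partial^*A_v$, and the outer normal of $A_v$ on $F_e$ is $n_e$;
\item[(B2)] the sets $F_e$, for $e$ starting at $v$, are pairwise disjoint.
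\end{itemize}
\end{definition}

The sets $A_v$ are allowed to overlap. The \emph{free surface} $S_v$ is $\partial^*A_v$ minus the sets in (B2). For $\cS\subset\cT$ we put
\begin{align*}
P(\cS):=\sum_{v\in\cS}\int_{S_v}\varphi(Q_v^T\nu)\dH\,,\qquad m(\cS):=\sum_{v\in\cS}|A_v|\,,
\end{align*}
and we write $P(\cA):=P(\cT)$ and $m(\cA):=m(\cT)$. Thus the twin boundaries $F_e$ cost nothing.

\begin{theorem}\label{thm:continuum}
The following statements hold.
\begin{itemize}
\item[i)] (Wulff inequality) Every twinned body satisfies $P(\cA)\geq3|W|^{1/3}m(\cA)^{2/3}$.
\item[ii)] (Stability) Consider a sequence of twinned bodies with $m(\cA)=256$ and $P(\cA)\to768$. Up to a subsequence and rigid motions, there is $U\in\{W,\Wtw\}$ such that
\begin{align*}
\sum_v\chi_{A_v}\to\chi_U\ \text{ in }L^1(\R^3)\,,\qquad\sum_v\big|\{x\in A_v\colon Q_v\cN\neq\cN_U(x)\}\big|\to0\,.
\end{align*}
\end{itemize}
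\end{theorem}

\section{Proof of Proposition \ref{prop:tilings} and Proposition \ref{prop:upper}}\label{sec:propositions}

\begin{proof}[Proof of Proposition \ref{prop:tilings}]
We call the members of the family cells. A \emph{twin face} is a face shared by two cells of the same type.

\Step{1}{The tree}
The dihedral angles of the cells are $\alpha=\arccos\frac13$ and $\pi-\alpha$. The only solution of $i\alpha+j(\pi-\alpha)=2\pi$ in nonnegative integers is $i=j=2$. Hence an edge meeting $\Omega$ lies either in no twin face or in exactly two, and in the latter case these are coplanar. On a small sphere around a vertex in $\Omega$ the twin faces therefore trace disjoint great circles, so there is at most one such circle.

It follows that the twin faces meet $\Omega$ in a relatively closed surface $\Gamma$ without boundary, whose components $\Gamma_e$ are planar. Each $\Gamma_e$ separates $\Omega$. Otherwise some loop would cross it exactly once, which is impossible because the intersection number modulo $2$ is a homotopy invariant. Thus the components $\Omega_v$ of $\Omega\setminus\Gamma$ are the vertices of a tree with edges $\Gamma_e$.

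\Step{2}{The grains}
A cell belongs to the tiling of exactly one $\mathrm{FCC}$ lattice, and two cells of different types with a common face determine the same lattice. So all cells with interior in $\Omega_v$ determine one lattice $\cL_v$. Adjacent lattices are mirror images, because the two cells at a twin face are. Given a finite set $X$ of vertices in $\Omega$, let $X_v$ consist of those which belong to a cell of $\Omega_v$. A point of $X$ then lies either in a single grain, or on one $\Gamma_e$ and in the two adjacent grains.

The closed ball of radius $1/2$ around a vertex in $\Omega$ lies in the interior of the union of the cells at that vertex. Hence two points of $X$ at distance at most $1$ are vertices of a common cell, and so they are joined by an edge. This shows that $X$ is a packing and that (T1), (T2) and (T4) hold. Finally, let $e=(v,w)$ and let $x\in X_v\setminus Y_e$ be a neighbor of $y\in Y_e$. The edge from $y$ to $x$ belongs to no cell of $\Omega_w$, so it points strictly to the side of $\Omega_v$. This is (T3). We conclude by keeping a finite subtree that contains all nonempty grains.
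\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The set $X=\FCC\cap rW$ has $256\sqrt2\,r^3+O(r^2)$ atoms. By convexity, $E(X)$ is the sum over $b\in\cN$ of the number of lattice lines with direction $b$ that meet $X$. The lattice lines with direction $b$ project onto a planar lattice of density $\sqrt2$, and $2\cH(p_bW)=\int_{\partial W}|\langle b,\nu\rangle|\dH$. Therefore
\begin{align*}
E(X)\leq r^2\int_{\partial W}\varphi(\nu)\dH+Cr=768r^2+Cr\qquad\text{for }r\geq1\,.
\end{align*}
Choose $r=r_N+C$ so that $N\leq\#X\leq N+CN^{2/3}$. Delete the surplus atoms one at a time in decreasing lexicographic order, with $\langle x,n_0\rangle$ as the first coordinate. Each has at most six neighbors when it is deleted, so the energy does not increase. This settles the case $U=W$.

For large $N$ the layer in $n_0^\perp$ is untouched by the deletions, and it is invariant under $R_{n_0}$. Applying $R_{n_0}$ to all atoms below this layer preserves the number of bonds, and gives the case $U=\Wtw$.
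\end{proof}

\section{From twinned clusters to twinned bodies}\label{sec:discrete}

Fix a twinned cluster with a decomposition as in Definition~\ref{def:cluster}. The linear part of the reflection in $\Pi_e$ is $-R_{n_e}$, and $-\FCC=\FCC$. Since $\cT$ is a tree, we can therefore write $\cL_v=z_v+Q_v\FCC$ with $Q_w=R_{n_e}Q_v$ for all $e=(v,w)$. For $e$ starting at $v$, the \emph{inner side} of $\Pi_e$ is the one into which $-n_e$ points.

An atom is \emph{singular} if it lies in at least three grains, and \emph{regular} otherwise. A regular atom $x$ has twelve \emph{sites}. If $x$ lies only in $X_v$, they are the points of $x+Q_v\cN$. If $x\in Y_e$ with $e=(v,w)$, they are the six points of $x+Q_v\cN$ in $\Pi_e$, the three on the inner side, and the mirror images of these three. By (T1) and (T3), every neighbor of $x$ is a site, and a site in $x+Q_v\cN$ belongs to $X$ if and only if it belongs to $X_v$. In particular, the contribution of $x$ to $E(X)$ is its number of vacant sites.

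We need two lemmata. The first applies after passing to a suitable subset, a reduction modeled on that in \cite[Section 3]{FMP}.

\begin{lemma}[Few singular atoms]\label{lem:singular}
Let $X$ be a twinned cluster with $N$ atoms such that $E(X)\leq2\gamma N^{2/3}$ and
\begin{align}\label{ass:minimal}
E(B)\geq(\#B/N)^{5/6}E(X)\qquad\text{for all }B\subset X\,.
\end{align}
Then $X$ has a decomposition with at most $CN^{1/3}$ singular atoms.
\end{lemma}

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $X$ be a twinned cluster with $N$ atoms, all of them regular. There is a twinned body $\cA$, with the same tree and rotations, such that
\begin{itemize}
\item[(i)] $P(\cA)\leq E(X)$;
\item[(ii)] for every bounded Lipschitz function $\psi$,
\begin{align*}
\Big|\sqrt2\sum_v\int_{A_v}\psi\,\mathrm dx-\sum_{x\in X}\psi(x)\Big|\leq C\big(E(X)\|\psi\|_\infty+N\Lip\psi\big)\,;
\end{align*}
\item[(iii)] all but $CE(X)$ atoms $x$ have twelve neighbors and, for each $v$ with $x\in X_v$, are a vertex of a cell of $\cL_v$ whose interior lies in $A_v$.
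\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:singular}]
We may assume that $N$ is large. We repeatedly remove from $\cT$ any leaf whose grain is contained in the adjacent grain. This preserves (T1)--(T4). If only one vertex remains, there is nothing to prove.

\Step{1}{Consequences of \eqref{ass:minimal}}
Let $B\subset X$ and $t=\#B/N$, and let $\beta(B)$ be the number of bonds between $B$ and $X\setminus B$. Applying \eqref{ass:minimal} to $X\setminus B$ gives
\begin{align}\label{ineq:removal}
E(X)-E(X\setminus B)\leq tE(X)\leq CN^{-1/3}\#B\,.
\end{align}
Applying it to $B$ gives $tE(X)\leq t^{1/6}E(B)$. Hence, for $t\leq1/2$,
\begin{align}\label{ineq:relative}
2\beta(B)=E(B)+E(X\setminus B)-E(X)\geq(1-2^{-1/6})E(B)\,.
\end{align}
Let $B_j$ be the ball of radius $j$ around an atom in the graph of bonds. By \eqref{ineq:relative} and \eqref{ineq:crude}, we have $\#B_{j+1}-\#B_j\geq c(\#B_j)^{2/3}$ as long as $\#B_j\leq N/2$. So every ball of radius $CN^{1/3}$ contains more than half of the atoms, and $X$ has diameter at most $CN^{1/3}$. In particular,
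\begin{align}\label{ineq:line}
\text{every line contains at most $CN^{1/3}$ atoms.}
\end{align}

\Step{2}{$\cT$ has at most $C$ leaves}
Let $e$ start at a leaf $v$, and let $Z:=X_v\setminus Y_e\neq\emptyset$. The atoms of $Z$ lie in no other grain. Regard $-n_e$ as the upward direction and split $Z$ into horizontal layers $Z_j$. By (T3), a bond with an end in $Z$ either lies in some $Z_j$ or joins an atom of $Z$ to one of its three lower sites. By \cite{Harborth}, a planar packing of $q\geq1$ atoms has at most $3q-\sqrt{12q-3}\leq3q-3\sqrt q$ bonds. Hence
\begin{align*}
E(X)-E(X\setminus Z)\geq6\sum_j\sqrt{\#Z_j}\,.
\end{align*}
Comparing with \eqref{ineq:removal}, we find a layer with $\#Z_j\geq cN^{2/3}$.

Fix an upward vector $b\in Q_v\cN$. From each atom of $Z_j$, move in steps of $b$ for as long as this stays in $X_v$. By (T3) these chains remain in $Z$, and they end at distinct atoms with a vacant site. Thus the atoms of $Z$ contribute at least $cN^{2/3}$ to $E(X)$. The sets $Z$ of different leaves are disjoint, and the claim follows.

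\Step{3}{$\#Y_e\geq cN^{2/3}$ for all $e$}
By (T1), the two sides of $e$ split $X\setminus Y_e$ into two parts with no bond between them. The smaller part $B$ contains the set $Z$ of some leaf, so $E(B)\geq cN^{2/3}$ by Step~2. Since $\beta(B)\leq12\,\#Y_e$, the claim follows from \eqref{ineq:relative}.

\Step{4}{Counting}
Call a vertex of degree two a \emph{bend} if its two planes are not parallel, and let $k$ be the number of bends. By (T1) and (T4), a singular atom lies on a line $\Pi_e\cap\Pi_f$, where $e$ and $f$ start at a common vertex. By Step~2 there are at most $k+C$ such lines. So \eqref{ineq:line} bounds the number of singular atoms by $C(k+1)N^{1/3}$, and it remains to show that $k\leq C$.

Let $e,f$ start at a bend $v$. Choose $b\in Q_v\cN$ parallel to $\Pi_f$ with $\langle b,n_e\rangle<0$. From each atom of $Y_e\setminus\Pi_f$, move in steps of $b$ for as long as this stays in $X_v$. By Step~3 and \eqref{ineq:line}, we reach at least $cN^{2/3}$ distinct end atoms $x$. Each of them is singular or has the vacant site $x+b$. Moreover $x\notin Y_f$, so $v$ has degree at most one in the subtree of grains containing $x$. By Step~2, a given $x$ thus arises from at most $C$ bends. We obtain
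\begin{align*}
kN^{2/3}\leq CE(X)+C(k+1)N^{1/3}\,,
\end{align*}
and therefore $k\leq C$ for large $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interpolation}]
We interpolate in each cell and then choose a level set.

\Step{1}{One cell}
Give each vertex of a cell $\Delta$ of $\FCC$ the value $0$ or $1$, and let $q$ be the number of edges whose ends have different values. We construct a continuous piecewise affine extension $u\colon\Delta\to[0,1]$, affine on each face, such that
\begin{align}\label{ineq:cell}
\int_\Delta\varphi(\nabla u)\,\mathrm dx\leq\omega_\Delta\,q\,,\qquad\omega_\Delta:=\begin{cases}1/6&\text{for a tetrahedron,}\\1/3&\text{for an octahedron.}\end{cases}
\end{align}
On a tetrahedron take $u$ affine. The six edges represent the six pairs $\pm b$ in $\cN$, so $\varphi(\nabla u)=\sqrt2\,q$ and equality holds.

Split an octahedron into the eight cones from its center over its faces, and take $u$ affine on each cone. Let $j$ be the number of vertices with value $1$. Give the center the value $0$ if $j\leq1$, the value $1$ if $j\geq5$, and the value $1/2$ otherwise.
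\begin{itemize}
\item If $j\in\{0,6\}$, then $u$ is constant.
\item If $j\in\{1,5\}$, then $q=4$. On one half of $\Delta$ the gradient vanishes. On the other half it has length $\sqrt2$ and is parallel to a coordinate axis. The integral is $4\sqrt2\cdot\sqrt2/6=4/3$.
\item If $j\in\{2,3,4\}$, then $q\geq6$ and $\nabla u=(\pm1,\pm1,\pm1)/\sqrt2$. The integral is $3\sqrt2\cdot\sqrt2/3=2$.
\end{itemize}
This proves \eqref{ineq:cell}.

\Step{2}{Construction of the body}
Consider the pairs $(v,\Delta)$ where $\Delta$ is a cell of $\cL_v$. A vertex $x$ of $\Delta$ is \emph{active} for $(v,\Delta)$ if $x\in X_v$ and, in case $x\in Y_e$ for an edge $e$ starting at $v$, the cell $\Delta$ lies on the inner side of $\Pi_e$. Define $u_v$ on $\Delta$ by Step~1, with the value $1$ exactly at the active vertices.

The function $u_v$ can jump only across faces that lie in some $\Pi_e$ and have a vertex in $Y_e$. By (T3), every vertex of such a face that belongs to $X_v$ belongs to $Y_e$. Since all atoms are regular, different edges $e$ at $v$ give different faces. On these faces the outer trace of $u_v$ is $0$, and the inner trace is the piecewise affine interpolation $u_e$ of $\chi_{Y_e}$ on $\Pi_e$. Note that $u_e=u_{\bar e}$. Hence, for almost every $t\in(0,1)$, the sets $A_v:=\{u_v>t\}$ and $F_e:=\{u_e>t\}$ form a twinned body $\cA^t$. The coarea formula gives
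\begin{align}\label{eq:coarea}
\int_0^1P(\cA^t)\,\mathrm dt=\sum_{(v,\Delta)}\int_\Delta\varphi(Q_v^T\nabla u_v)\,\mathrm dx\,.
\end{align}

\Step{3}{Proof of (i)}
Let $xy$ be an edge of $\Delta$ with $x$ active and $y$ inactive for $(v,\Delta)$. Then $y$ is a site of $x$, and we claim that it is vacant. Otherwise $y\in X_v$, so $y\in Y_e$ for some $e$ starting at $v$, with $\Delta$ on the outer side of $\Pi_e$. Then (T3) forces $x\in Y_e$, and $x$ would be inactive too.

The segment from an atom $x$ to one of its sites is an edge in exactly two tetrahedral and two octahedral pairs for which $x$ is active. (If the site and $x\in Y_e$ both lie in $\Pi_e$, each of the two grains supplies one pair of each type.) The weights $\omega_\Delta$ of these four pairs add up to $1$. Therefore
\begin{align}\label{ineq:sumcells}
\sum_{(v,\Delta)}\omega_\Delta\,q(v,\Delta)\leq E(X)\,.
\end{align}
By \eqref{ineq:cell} and \eqref{eq:coarea}, some $\cA=\cA^t$ satisfies (i).

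\Step{4}{Proof of (ii) and (iii)}
By \eqref{ineq:sumcells}, at most $6E(X)$ pairs have both active and inactive vertices. For every other pair, either all vertices are active and $u_v=1$ on $\Delta$, or none is and $u_v=0$ on $\Delta$. This gives (iii). Now distribute the volume of each cell equally among its vertices. An atom is active in eight tetrahedra and six octahedra, from which it receives
\begin{align*}
8\cdot\frac{\sqrt2}{48}+6\cdot\frac{\sqrt2}{18}=\frac1{\sqrt2}\,.
\end{align*}
Since the cells have diameter at most $\sqrt2$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $N$ is large and that $E(X)\leq2\gamma N^{2/3}$. Choose a nonempty $X'\subset X$ that minimizes $E(X')/(\#X')^{5/6}$, and let $N':=\#X'$. By \eqref{ineq:crude},
\begin{align*}
(N')^{2/3}\leq E(X')\leq(N'/N)^{5/6}E(X)\leq2\gamma(N'/N)^{1/6}(N')^{2/3}\,.
\end{align*}
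Hence $N'\geq cN$, and Lemma~\ref{lem:singular} applies to $X'$. Delete the singular atoms of $X'$, call the result $X''$, and let $\cA$ be the body given by Lemma~\ref{lem:interpolation} for $X''$. Taking $\psi=1$ in that lemma, we get
\begin{align*}
P(\cA)\leq E(X')+CN^{1/3}\,,\qquad\big|\sqrt2\,m(\cA)-N'\big|\leq CN^{2/3}\,.
\end{align*}
Theorem~\ref{thm:continuum} i) now yields $E(X')\geq\gamma(N')^{2/3}-CN^{1/3}$, and thus
\begin{align}\label{ineq:final}
E(X)\geq(N/N')^{1/6}\gamma N^{2/3}-CN^{1/3}\,.
\end{align}
This proves i).

In the situation of ii), \eqref{ineq:final} shows that $N'/N\to1$. So $X''$ omits only $o(N)$ atoms, and it suffices to prove the assertions for $X''$. Dilate $\cA$ to volume $256$. The dilation factor is $(1+o(1))/r_N$, and the energy of the dilated body tends to $768$. We apply Theorem~\ref{thm:continuum} ii) and move the clusters by the corresponding rigid motions. Lemma~\ref{lem:interpolation}(ii), with test functions $\psi(\cdot/r_N)$, then gives $\mu(X_N)\overset*\rightharpoonup\mu_U$.

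Since $\mu_U$ is an absolutely continuous probability measure, only $o(N)$ atoms lie within distance $2$ of $n_0^\perp$. Let $x$ be any other atom as in Lemma~\ref{lem:interpolation}(iii), and suppose that its set of neighbors is not $x+\cN_U(x)$. Then $Q_v\cN\neq\cN_U(x)$ for some grain $v$ containing $x$. This is clear if $x$ lies in one grain, and if it lies in two it holds because $Q_v\cN\neq Q_w\cN$ for adjacent $v,w$. So $x$ is a vertex of a cell contained, up to a null set, in $\{y\in A_v\colon Q_v\cN\neq\cN_U(y)\}$. Before dilation these sets have total volume $o(N)$. Hence there are only $o(N)$ such atoms.
\end{proof}

\section{General twinned bodies}\label{sec:bodies}

In this section we prove Theorem~\ref{thm:continuum}. For a convex body $K\subset\R^3$ with support function $\varphi_K$, let $P_K(A):=\int_{\partial^*A}\varphi_K(\nu)\dH$. This quantity does not change when $K$ is translated. We use the Wulff inequality in the quantitative form \cite[Theorem 1.1]{FMP}. If $A$ has finite perimeter, $0<|A|<\infty$ and $|rK|=|A|$, then
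\begin{align}\label{ineq:FMP}
P_K(A)\geq3|K|^{1/3}|A|^{2/3}\Big(1+c\inf_{y\in\R^3}\frac{|A\triangle(y+rK)|^2}{|A|^2}\Big)\,.
\end{align}
It is important that $c$ does not depend on $K$, because our bodies $K$ may be very thin.

For $m\in[0,256]$ define $H(m)\in[-2\sqrt3,2\sqrt3]$ and $s(m)$ by
\begin{align*}
\big|W\cap\{\langle\zeta,n_0\rangle>H(m)\}\big|=m\,,\qquad s(m):=\cH\big(W\cap\{\langle\zeta,n_0\rangle=H(m)\}\big)\,.
\end{align*}
By symmetry, $n_0$ may be replaced by any element of $\mathcal D$. We have $H'=-1/s$, $H(256-m)=-H(m)$ and $s(256-m)=s(m)$.

\begin{lemma}[Sections of $W$]\label{lem:sections}
Let $\Sigma(h):=p_{n_0}(W\cap\{\langle\zeta,n_0\rangle=h\})$ for $|h|\leq2\sqrt3$, and let $g:=Hs$.
\begin{itemize}
\item[(i)] $\Sigma(h)$ is a hexagon that depends continuously on $h$. In particular, $s$ is continuous and positive on $[0,256]$. The hexagon $\Sigma(h)$ is a translate of $-\Sigma(h)$ if and only if $h\in\{0,\pm2\sqrt3\}$.
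\item[(ii)] $g(m)+g(m')\geq g(m+m')+c$ whenever $m,m'\geq0$ and $m+m'\leq256$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Sigma(-h)=-\Sigma(h)$. For $t=\sqrt3\,h\in[0,6]$, the definition of $W$ gives
\begin{align*}
\Sigma(h)=\big\{y\in n_0^\perp\colon-(3-\tfrac t6)\leq y_i\leq\min\{3+\tfrac t6,\,4-\tfrac t3\}\text{ for }i=1,2,3\big\}\,.
\end{align*}
All six constraints define sides, and the centroid is $0$. So $\Sigma(h)$ is a translate of $-\Sigma(h)$ exactly when the two bounds have the same modulus, that is, for $t\in\{0,6\}$. This proves (i).

Since $g(256-m)=-g(m)$, by compactness (ii) follows once we show that $g(m_1)+g(m_2)+g(m_3)>0$ for $m_1\geq m_2\geq m_3\geq0$ with sum $256$. If $m_1\leq128$, all terms are nonnegative and the last one is positive. Otherwise $m:=m_2+m_3<128$. By Brunn's theorem, $S(h):=\cH(\Sigma(h))$ is log-concave. As $s'=-(\log S)'\circ H$, the function $s$ is concave. Hence
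\begin{align*}
g(m_2)+g(m_3)\geq H(m)\big(s(m_2)+s(m_3)\big)\geq H(m)\big(s(m)+s(0)\big)>g(m)=-g(m_1)\,.
\end{align*}
This proves (ii).
\end{proof}

Fix a twinned body. For $e=(v,w)$, the \emph{branch} $\cT_e$ is the component containing $w$ after removal of the edge $e$. We set
\begin{align*}
m_e:=m(\cT_e)\,,\qquad a_e:=\cH(F_e)\,,\qquad W_v:=Q_vW\,.
\end{align*}

\begin{lemma}[One grain]\label{lem:grain}
Let $v\in\cT$ and $\lambda>0$. For the edges $e$ starting at $v$, let $M_e\geq0$ satisfy $\sum_eM_e=256-\lambda|A_v|$. Set
\begin{align}\label{def:Kv}
K_v:=W_v\cap\bigcap_e\{\zeta\colon\langle\zeta,n_e\rangle\leq H(M_e)\}\,.
\end{align}
Then $|K_v|\geq\lambda|A_v|$ and
\begin{align*}
P(\{v\})+\sum_eH(M_e)a_e\geq P_{K_v}(A_v)\geq3\lambda^{1/3}|A_v|\,,
\end{align*}
where all terms are zero if $|A_v|=0$.
\end{lemma}

\begin{proof}
The constraint for $e$ removes from $W_v$ a cap of volume $M_e$, so $|K_v|\geq256-\sum_eM_e$. The support function of $K_v$ is at most $\varphi(Q_v^T\,\cdot)$, and its value at $n_e$ is at most $H(M_e)$. The claim follows from (B1), (B2) and \eqref{ineq:FMP}.
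\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuum} i)]
By scaling we may assume that $m(\cA)=256$. Because $\cT$ is a tree, the branches at $v$ partition $\cT\setminus\{v\}$. So Lemma~\ref{lem:grain} applies with $\lambda=1$ and $M_e=m_e$. Setting $h_e:=H(m_e)$, we obtain
\begin{align}\label{def:Dv}
D_v:=P(\{v\})+\sum_{e\text{ starts at }v}h_ea_e-3|A_v|\geq0\,.
\end{align}
Since $m_e+m_{\bar e}=256$, we have $h_{\bar e}=-h_e$. The twin boundaries therefore cancel when we sum over $v$, and $P(\cA)-768=\sum_vD_v\geq0$.
\end{proof}

\begin{remark}
The argument uses only that adjacent Wulff shapes have the same volume beyond each plane parallel to their interface. It therefore works in any dimension, for any norm as surface tension, and for reflection twins along arbitrary hyperplanes.

On the other hand, the inequality fails for general graphs of abstractly glued grains. The tetrahedron with vertices $0$, $(3,3,0)$, $(3,0,3)$, $(0,3,3)$ has volume $9$, and its face opposite to $0$ has energy $27$. Twenty copies glued as in an icosahedral twin would have $P/m^{2/3}=3\sqrt[3]{180}<3\sqrt[3]{256}$, compare \cite{Marks84}. This gluing cannot be realized rigidly in $\R^3$.
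\end{remark}

For the stability statement we need two more lemmata.

\begin{lemma}[One branch]\label{lem:branch}
For every edge $e$ with $m_e>0$ and every $M\in(0,256)$,
\begin{align*}
P(\cT_e)\geq3M^{1/3}m_e^{2/3}+H(M)a_e\,.
\end{align*}
In particular, $P(\cT_e)\geq m_e^{2/3}$.
\end{lemma}

\begin{proof}
Let $\lambda:=M/m_e$. For all $f$ with $\cT_f\subset\cT_e$, put $M_f:=\lambda m_f$ and $M_{\bar f}:=256-\lambda m_f$. Apply Lemma~\ref{lem:grain} at each vertex of $\cT_e$ and sum. All boundary terms cancel except $H(M_{\bar e})a_e=-H(M)a_e$. For the last assertion take $M=128$.
\end{proof}

\begin{lemma}[A test field]\label{lem:field}
Let $K$ be a convex body contained in a rotated copy of $W$. There is a Lipschitz map $\pi_K\colon\R^3\to K$ with $\Div\pi_K=3\chi_K$ and the following property. If $n$ is a unit vector, $0\leq\kappa\leq c$ and $\langle\pi_K(x),n\rangle\geq\varphi_K(n)-\kappa|K|$, then $|x-\pi_K(x)|\leq C\kappa$.
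\end{lemma}

\begin{proof}
Let $z$ be the centroid of $K$ and let $\|\cdot\|$ be the gauge of $K-z$. Set
\begin{align*}
\pi_K(x):=z+\min\{1,\|x-z\|^{-3}\}(x-z)\,.
\end{align*}
Euler's identity gives $\Div\pi_K=3\chi_K$ almost everywhere. The number $\ell:=\varphi_K(n)-\langle z,n\rangle$ is at least a quarter of the width of $K$ in direction $n$, so $|K|\leq C\ell$. The hypothesis thus gives $\langle\pi_K(x)-z,n\rangle\geq(1-C\kappa)\ell$, and hence $\|\pi_K(x)-z\|\geq1-C\kappa$. For $x\notin K$ this reads $\|x-z\|^{-2}\geq1-C\kappa$, which implies the claim. For $x\in K$ we have $\pi_K(x)=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuum} ii)]
We omit the index of the sequence. Choose positive numbers $\delta\to0$ with $P(\cA)\leq768+\delta$, and put $\eta:=\delta^{1/2}$. All terms $o(1)$ are uniform with respect to vertices and edges, and all statements hold far enough along the sequence.

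Let $h_e$, $K_v$ and $D_v$ be as in the proof of i). Then $\sum_vD_v\leq\delta$. Summing \eqref{def:Dv} over a subtree $\cS$ gives
\begin{align}\label{ineq:subtree}
0\leq P(\cS)+\sum_{e\text{ leaves }\cS}h_ea_e-3m(\cS)\leq\delta\,.
\end{align}
Call $v$ \emph{good} if $|A_v|>0$ and $D_v\leq\eta|A_v|$, and \emph{bad} otherwise. The bad vertices have total volume at most $\eta$.

For $0<\theta<128$, the \emph{trunk} $\cT^\theta$ is obtained from $\cT$ by removing all branches $\cT_e$ with $m_e<\theta$. It is an intersection of pairwise intersecting subtrees, and hence a nonempty subtree. Its edges are exactly those with $\theta\leq m_e\leq256-\theta$. Its complement is a disjoint union of branches of volume less than $\theta$, so Lemma~\ref{lem:branch} gives
\begin{align}\label{ineq:twigs}
m(\cT\setminus\cT^\theta)\leq\theta^{1/3}P(\cA)\leq C\theta^{1/3}\,.
\end{align}

\Step{1}{Area of a twin boundary}
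We claim that
\begin{align}\label{eq:area}
a_e=s(m_e)+o(1)\qquad\text{for all edges $e$ of }\cT^\eta\,.
\end{align}
By \eqref{ineq:subtree}, $P(\cT_e)\leq3m_e+h_ea_e+\delta$. Use Lemma~\ref{lem:branch} with $M=m_e\pm t$, where $t:=\delta^{3/4}$. Since $t^2/m_e\leq\delta$, we obtain
\begin{align*}
\big(H(m_e)-H(m_e\pm t)\big)a_e\geq3(m_e\pm t)^{1/3}m_e^{2/3}-3m_e-\delta\geq\pm t-C\delta\,.
\end{align*}
Dividing by $t$ and using $H'=-1/s$ gives \eqref{eq:area}.

\Step{2}{Thin layers}
Let $e$ and $f$ be the first and last edges of an oriented path in $\cT^\eta$, and suppose that $m_e-m_f=o(1)$. We claim that all edges of the path have the same normal $n$, and that
\begin{align}\label{eq:thin}
\cH(p_nF_e\,\triangle\,p_nF_f)=o(1)\,.
\end{align}
We may assume that $e\neq f$. For $\cS=\cT_e\setminus\cT_f$, \eqref{ineq:subtree} and \eqref{eq:area} give $P(\cS)=h_ea_e-h_fa_f+o(1)=o(1)$. Let $\sigma$ be a smooth divergence-free field with $|\sigma|\leq1$. Apply the divergence theorem on each $A_v$, $v\in\cS$, and sum. The inner twin boundaries cancel, so
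\begin{align*}
\Big|\int_{F_e}\langle\sigma,n_e\rangle\dH-\int_{F_f}\langle\sigma,n_f\rangle\dH\Big|\leq P(\cS)=o(1)\,.
\end{align*}
Constant fields give $a_en_e-a_fn_f=o(1)$, and hence $n_e-n_f=o(1)$. The same applies to any two consecutive edges of the path. Their normals lie in one set $Q_v\mathcal D$, so they coincide. Finally, the fields $\sigma=(\psi\circ p_n)\,n$ with $|\psi|\leq1$ give \eqref{eq:thin}.

\Step{3}{The trunk does not branch at bad vertices}
Let $v\in\cT^\eta$ be bad, and let $e_1,\dots,e_j$ be the edges of $\cT^\eta$ starting at $v$. Suppose that $j\geq3$. By \eqref{ineq:twigs}, the subtree $\cS:=\cT\setminus\bigcup_i\cT_{e_i}$ has volume $o(1)$. So \eqref{ineq:subtree} and \eqref{eq:area} give $\sum_ig(m_{e_i})\leq j\,o(1)$. On the other hand, $\sum_im_{e_i}=256-o(1)$, and Lemma~\ref{lem:sections}(ii) yields
\begin{align*}
\sum_ig(m_{e_i})\geq g(m_{e_1})+g\Big(\sum_{i\geq2}m_{e_i}\Big)+(j-2)c=(j-2)c+o(1)\,.
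\end{align*}
This is a contradiction, so $j\leq2$. Consequently, if all interior vertices of a path in $\cT^\eta$ are bad, then only bad vertices and vertices outside $\cT^\eta$ lie between its first and last edges. Hence $m_e$ varies by $o(1)$ along such a path, and Step~2 applies to it.

\Step{4}{Shape of a twin boundary}
Let $e$ be an edge of $\cT^\eta$ that starts at a good vertex $v$. Write $n=n_e$ and $\Sigma_v(h):=p_n(W_v\cap\{\langle\zeta,n\rangle=h\})$. We claim that
\begin{align}\label{eq:shape}
\cH\big(p_nF_e\,\triangle\,(y+\Sigma_v(h_e))\big)=o(1)\qquad\text{for some }y\in n^\perp\,.
\end{align}
Let $K=K_v$. We have $P_K(A_v)\leq(3+\eta)|A_v|$ and $|A_v|\leq|K|$. By \eqref{ineq:FMP}, after a translation of the body, $|A_v\setminus K|=o(1)|K|$. Since $\pi_K$ takes values in $K$, we have $\langle\pi_K,\nu\rangle\leq\varphi(Q_v^T\nu)$ on $S_v$, and $\langle\pi_K,n_f\rangle\leq h_f$ for all $f$ starting at $v$. The divergence theorem therefore gives
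\begin{align*}
\int_{F_e}\big(h_e-\langle\pi_K,n\rangle\big)\dH\leq D_v+3|A_v\setminus K|=o(1)|K|\,,
\end{align*}
and the integrand is nonnegative. So $\langle\pi_K(x),n\rangle\geq h_e-o(1)|K|$ for all $x\in F_e$ outside a set of area $o(1)$. As $h_e\geq\varphi_K(n)$, Lemma~\ref{lem:field} shows that such an $x$ is within $o(1)$ of $\pi_K(x)$. The latter is a point of $W_v$ at height $h_e-o(1)$. By Lemma~\ref{lem:sections}(i), it follows that $\cH(p_nF_e\setminus\Sigma_v(h_e))=o(1)$. Together with \eqref{eq:area}, this proves \eqref{eq:shape}.

\Step{5}{Where the orientation can change}
Let $v\neq w$ be good vertices of $\cT^\eta$ joined by a path whose interior vertices are all bad. Let $e$ and $f$ be its first and last edges. By Steps~2 and~3, all its edges have the same normal $n$, and $h_e-h_f=o(1)$. Suppose that $Q_w\neq Q_v$. Then $Q_w=R_nQ_v$, and hence $\Sigma_w=-\Sigma_v$. Combining \eqref{eq:thin} with Step~4 for $e$ and for $\bar f$, we see that $\Sigma_v(h_e)$ differs from a translate of $-\Sigma_v(h_e)$ by area $o(1)$. Lemma~\ref{lem:sections}(i) and compactness give $\dist(m_e,\{0,128,256\})=o(1)$.

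We can therefore choose $\theta\geq\eta$ with $\theta\to0$ such that $\dist(m_e,\{0,128,256\})<\theta$ for all edges $e$ of all such paths with $Q_w\neq Q_v$. Call an edge \emph{central} if $|m_e-128|<\theta$. Let $\mathcal G$ be the set of good vertices of $\cT^\theta$. Then $m(\mathcal G)=256-o(1)$ by \eqref{ineq:twigs}, and two vertices of $\mathcal G$ carry the same rotation unless a central edge separates them. Passing to a subsequence, we are in one of two cases.

\emph{Case {\rm(a)}: there is no central edge.} Then all vertices of $\mathcal G$ carry the same rotation $Q$.

\emph{Case {\rm(b)}: there is a central edge $e=(v,w)$.} Put $n:=n_e$. Choose a central edge $f$ for which $\cT_f\subset\cT_e$ is minimal under inclusion. Then $\cT_f$ contains no central edge. So the vertices of $\mathcal G\cap\cT_f$ carry one rotation $Q^+$, and they account for all but $o(1)$ of the volume of $\cT_e$. Consider the path that begins with $e$ and ends at a nearest vertex of $\mathcal G\cap\cT_f$. Its interior vertices in $\cT_f$ are bad, and $m_e-m_f<2\theta$. By Steps~3 and~2, all its normals equal $n$. Hence $Q^+\in\{Q_v,Q_w\}$. In the same way, one rotation $Q^-\in\{Q_v,Q_w\}$ accounts for all but $o(1)$ of the volume of $\cT_{\bar e}$.

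\Step{6}{Shape of a part with one dominant orientation}
In case (a), let $\cS:=\cT$ and $K:=QW$. In case (b), let $\cS:=\cT_e$, $Q:=Q^+$ and $K:=QW\cap\{\langle\zeta,n\rangle\geq0\}$. Set $u:=\sum_{v'\in\cS}\chi_{A_{v'}}$. In case (b) we have $h_e=o(1)$ and $a_e\leq C$. So in both cases \eqref{ineq:subtree} gives
\begin{align*}
\int u\,\mathrm dx=|K|+o(1)\,,\qquad P(\cS)=3|K|+o(1)\,,\qquad|Du|(\R^3)\leq C\,.
\end{align*}
We claim that
\begin{align}\label{eq:L1}
\|u-\chi_{y+K}\|_{L^1}=o(1)\qquad\text{for some }y\in\R^3\,.
\end{align}

Given a Lipschitz field $\tau\colon\R^3\to K$, apply the divergence theorem on $A_{v'}$ to the field $Q_{v'}Q^T\tau$, which takes values in $W_{v'}$. The normal components of these fields agree across each twin boundary $F_f$, because $R_{n_f}$ fixes $n_f$. Their divergence equals $\Div\tau$ when $Q_{v'}=Q$, and its modulus is always at most $C\Lip\tau$. Summing over $\cS$, we find positive numbers $\varepsilon\to0$, independent of $\tau$, such that
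\begin{align}\label{ineq:dual}
\int u\Div\tau\,\mathrm dx+\int_{F_e}\langle\tau,n\rangle\dH\leq3|K|+\varepsilon(1+\Lip\tau)\,.
\end{align}
The second integral is absent in case (a) and nonnegative in case (b).

Let $\rho$ be a standard mollifier at scale $\varepsilon^{1/2}$. Put $\tilde u:=u*\rho$ and $B_t:=\{\tilde u>t\}$. Choose a measurable $K$-valued field $\tau$ with $\langle\tau,-\nabla\tilde u\rangle=\varphi_K(-\nabla\tilde u)$, and insert $\tau*\rho$ in \eqref{ineq:dual}. By the coarea formula,
\begin{align}\label{ineq:levels}
\int_0^\infty P_K(B_t)\,\mathrm dt\leq3|K|+o(1)\,.
\end{align}
Let $B:=\{u\geq1\}$ and $t_0:=\varepsilon^{1/4}$. Since $u$ is integer-valued and $\|\tilde u-u\|_{L^1}\leq C\varepsilon^{1/2}$, we have $|B_t\triangle B|=o(1)$ for $t_0\leq t\leq1-t_0$. Hence $|B_t|\leq|B|+o(1)$ for all $t\geq t_0$. Moreover, $\int_{t_0}^\infty|B_t|\,\mathrm dt=\int(\tilde u-t_0)_+\,\mathrm dx=|K|+o(1)$. So \eqref{ineq:levels} and \eqref{ineq:FMP} imply
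\begin{align*}
|K|^{2/3}+o(1)\geq\int_{t_0}^\infty|B_t|^{2/3}\,\mathrm dt\geq\frac{|K|+o(1)}{(|B|+o(1))^{1/3}}\,.
\end{align*}
Thus $|B|\geq|K|-o(1)$, which means that $\|u-\chi_B\|_{L^1}=o(1)$. By \eqref{ineq:levels}, some $t\in[t_0,1-t_0]$ satisfies $P_K(B_t)\leq3|K|+o(1)$. Applying \eqref{ineq:FMP} to this $B_t$ gives \eqref{eq:L1}. In case (a) the theorem follows, with $U=W$.

\Step{7}{Matching the two halves}
In case (b), Step~6 applies to both $\cT_e$ and $\cT_{\bar e}$. It gives translations $y^\pm$ for the bodies
\begin{align*}
K^\pm:=Q^\pm W\cap\{\pm\langle\zeta,n\rangle\geq0\}\,.
\end{align*}
Both have the hexagon $\Sigma_v(0)=-\Sigma_v(0)$ as their face in $n^\perp$. Insert $\tau=\pi_{K^+}(\cdot-y^+)$ in \eqref{ineq:dual}. Its Lipschitz constant is bounded, since $K^+$ is congruent to a fixed body. By \eqref{eq:L1}, we get $\int_{F_e}\langle\tau,n\rangle\dH=o(1)$. Lemma~\ref{lem:field}, with the direction $-n$, shows that $F_e$ lies within distance $o(1)$ of $y^++\Sigma_v(0)$, except for a set of area $o(1)$. The same holds for $y^-$. Since $a_e=\cH(\Sigma_v(0))+o(1)$ by \eqref{eq:area}, it follows that $y^+-y^-=o(1)$.

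Apply a rigid motion such that $y^+=0$, $Q^+\cN=\cN$ and $n=n_0$. Along a subsequence, either $Q^-=Q^+$ or $Q^-=R_{n_0}Q^+$. Accordingly, $K^+\cup K^-$ is $W$ or $\Wtw$. Both assertions of ii) now follow from \eqref{eq:L1} and Step~5.
\end{proof}

\end{document}
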